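\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calN}{\mathcal N}
\newcommand{\calW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A solution of the monomial equivalence problem for constacyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding when two cyclic or constacyclic codes are equivalent is an old problem of algebraic coding theory. Muzychuk solved it for permutation equivalence of cyclic codes without repeated roots. For monomial equivalence, the known criteria are sufficient conditions or apply to special lengths. We give a necessary and sufficient condition for all lengths over all fields, with repeated roots and different shift constants allowed. We first show that an equivalence can be replaced, one Sylow subgroup at a time, by an explicit map acting on the digits of the coordinates. This step adapts the method by which Wu, Qin, Yu and Gao freeze fiber-preserving isomorphisms of Cayley graphs. We then translate the result into congruences on the roots of the check polynomials. As a consequence, over an algebraically closed field whose characteristic does not divide $n$, affine maps of the roots account for all equivalences of length $n$ exactly when $n=9$ or $n$ is divisible neither by $8$ nor by the square of an odd prime.
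\end{abstract}

\section{Introduction}\label{sec: intro}

Let $K$ be a field and let $\lambda\in K^\times$. A \emph{$\lambda$-constacyclic code} of length $n$ is an ideal $C$ of $K[X]/(X^n-\lambda)$, viewed as a subspace of $K^n$ through the basis $1,X,\dots,X^{n-1}$. It is \emph{cyclic} if $\lambda=1$. Its \emph{check polynomial} is the monic generator of its annihilator in $K[X]$. A linear map is \emph{monomial} if its matrix is a permutation matrix times an invertible diagonal matrix. Two codes are \emph{equivalent} if a monomial map carries one onto the other, and \emph{permutation equivalent} if a permutation matrix does so.

Permutation equivalence of cyclic codes has been studied alongside the isomorphism problem for circulant graphs. By a theorem of P\'alfy~\cite{palfy}, the multipliers $x\mapsto ax$ of $\Z_n$ suffice when $\gcd(n,\varphi(n))=1$. Huffman, Job and Pless~\cite{hjp} treated the length $p^2$ by means of generalized multipliers. Muzychuk solved the isomorphism problem for colored circulants~\cite{muz2004} and deduced a solution of the permutation equivalence problem for cyclic codes whose length is prime to the characteristic~\cite{muz2015}.

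Over fields with more than two elements, the linear isometries of the Hamming metric are all the monomial maps, and less is known. An affine map between the exponent sets of the roots yields an equivalence; see Bierbrauer~\cite{bierbrauer} and Aydin, Lambrinos and VandenBerg~\cite{alv}, who use this test in searches for good codes. Chen, Fan, Lin and Liu~\cite{cfll} studied the equivalences that come from isomorphisms of the ambient rings. Dastbasteh and Lison\v ek~\cite{dl} showed that affine maps miss some equivalences, and they found further sufficient conditions. Codes with different shift constants are compared in~\cite{dpcgs}. To our knowledge, the general question behind these papers has remained open.

\begin{problem}[{cf.~\cite{alv,dl,hjp}}]\label{prob}
Find a necessary and sufficient condition on the check polynomials of two constacyclic codes for the codes to be equivalent.
\end{problem}

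We solve Problem~\ref{prob} with no restriction on the length or the field. The statements need some notation. Let $F$ be the algebraic closure of $K$ and let $\ell\ge0$ be its characteristic. Write $n=m\ell^s$ with $\ell\nmid m$; for $\ell=0$ this means $m=n$, $s=0$ and $\ell^s=1$. We identify $F[X]/(X^n-1)$ with the group algebra $F[\Z_n]$, whose basis is $e_x=X^x$, $x\in\Z_n$. If $\alpha\in F$ and $\alpha^n=\lambda$, then $v(X)\mapsto v(\alpha X)$ is a diagonal map taking $\lambda$-constacyclic codes over $F$ to cyclic codes.

Let $Q(d)$ be the set of all prime powers $q>1$ dividing $d$; for example, $Q(12)=\{2,4,3\}$. Put $w_q=n/q$ for $q\in Q(n)$. Every $x\in\Z_n$ has a unique expansion
\[
 x=\sum_{q\in Q(n)}x_qw_q,\qquad 0\le x_q<p\ \text{ when $q$ is a power of the prime $p$}.
\]
We call the $x_q$ the \emph{digits} of $x$. For each $q\in Q(m)$, choose an integer $a_q$ prime to $q$, a root of unity $c_q\in F$, and elements $t_{q,1},\dots,t_{q,s}$ of $\F_\ell^\times$. The \emph{digital map} with these parameters is the monomial map
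\begin{equation}\label{digital}
 e_x\longmapsto\Bigl(\prod_{q\in Q(m)}c_q^{x_q}\Bigr)e_{x'},\qquad
 x'=\sum_{q\in Q(m)}a_qx_qw_q+\sum_{r=1}^s\Bigl[x_{\ell^r}\prod_{q\in Q(m)}t_{q,r}^{x_q}\Bigr]w_{\ell^r},
\end{equation}
where $[\,\cdot\,]$ is the least nonnegative residue modulo $\ell$. For $s=0$ and all $c_q=1$, these are the generalized multipliers of~\cite{muz2004}. Our first result is a normal form for equivalences.

\begin{theorem}\label{thm: digital}
If two cyclic codes of length $n$ over an algebraically closed field are equivalent, then a digital map carries one onto the other.
\end{theorem}

Fix a primitive $m$-th root of unity $\zeta\in F$. Given a $\lambda$-constacyclic code, choose any $\alpha\in F$ with $\alpha^n=\lambda$, and define its \emph{root sets} by
\[
 S_k=\{j\in\Z_m:(X-\alpha\zeta^j)^{k+1}\text{ divides the check polynomial}\}\qquad(0\le k<\ell^s).
\]
Write $k=\sum_{r=1}^sk_r\ell^{s-r}$ with $0\le k_r<\ell$. For $S\subseteq\Z_m$, $d\mid m$ and $j\in\Z$, define the integer
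\[
 N_d(S,j)=\sum_{v\mid d}\mu(d/v)\,v\,\bigl|\{i\in S:i\equiv j\ (\mathrm{mod}\ v)\}\bigr|,
\]
where $\mu$ is the M\"obius function. Put $L=\ell-1$ if $s>0$, and $L=1$ if $s=0$.

\begin{theorem}\label{thm: criterion}
Let $C$ and $C'$ be constacyclic codes of length $n$ over a field $K$, possibly with different shift constants, and let $S_k$ and $S'_k$ be their root sets. Then $C$ and $C'$ are equivalent if and only if $|S_k|=|S'_k|$ for all $k$ and there are integers $a_q,b_q,b_{q,1},\dots,b_{q,s}$ for $q\in Q(m)$, with $\gcd(a_q,q)=1$, that have the following property. Whenever $N_d(S_k,j)\ne0$, some integer $j'$ satisfies $N_d(S'_k,j')=N_d(S_k,j)$ and
\begin{equation}\label{congruence}
 L(a_qj'-j)\equiv b_q+q\sum_{r=1}^sk_rb_{q,r}\pmod{Lq}\qquad\text{for all }q\in Q(d).
\end{equation}
\end{theorem}

If $\ell\nmid n$, there is a single root set, and~\eqref{congruence} reads $a_qj'\equiv j+b_q\pmod q$. The condition then involves one affine map for each prime power dividing $n$, and it does not depend on the field. Our last result determines when these maps can always be merged into one. It is the analogue for codes of Muzychuk's answer to \'Ad\'am's conjecture~\cite{muz1997}.

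\begin{theorem}\label{thm: affine}
Suppose that $\ell\nmid n$. If $n=9$, or if $n$ is divisible neither by $8$ nor by the square of an odd prime, then two constacyclic codes of length $n$ over $K$ are equivalent exactly when $S'_0=aS_0+b$ for some $a\in\Z_n^\times$ and $b\in\Z_n$. For every other $n$, there are equivalent cyclic codes of length $n$ over $F$ whose root sets are not related in this way.
\end{theorem}

\begin{remark}
The plan of the proof comes from Wu, Qin, Yu and Gao~\cite{wqyg}, who study Cayley graphs on abelian groups of cube-free order. They use Hall's theorem to make an isomorphism preserve the fibers of a coprime direct product. They then show that its Fourier coefficients along the fibers are constant on cosets of certain subgroups, and they replace all its fiber maps by a single one. Their proof of constancy uses the absence of $q$-th roots of unity from a cyclotomic field, and their final step uses that the base has order $q$ or $q^2$. Neither fact is available here. We obtain constancy from Thompson's $P\times Q$ lemma (Lemma~\ref{lem: freeze}), and we reach arbitrary prime powers through a dichotomy for simple modules (Lemma~\ref{lem: periodic}).
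\end{remark}

Section~\ref{sec: prelim} contains the quoted results and the group-theoretic preparation. Theorem~\ref{thm: digital} is proved in Section~\ref{sec: digital}, and Theorems~\ref{thm: criterion} and~\ref{thm: affine} in Section~\ref{sec: criterion}. We end with a short conclusion.

\section{Preliminaries}\label{sec: prelim}

From now on $G$ denotes a subgroup of $\Z_n$. It consists of the elements with $x_q=0$ for all $q\nmid|G|$. A \emph{cyclic code on $G$} is an ideal of $F[G]$. If $J\le G$ and $C$ is a cyclic code on $J$, then $C^G$ denotes the ideal of $F[G]$ generated by $C$. It is the direct sum of the spaces $e_xC$ over a transversal of $J$ in $G$. We write $T_x$ for translation by $x$ and put $J_L=\{T_x:x\in J\}$. The set of prime divisors of an integer $d$ is $\pi(d)$.

A monomial map $g$ of $F[G]$ has the form $ge_x=c(x)e_{\bar g(x)}$ with $\bar g\in\Sym(G)$. Put
\[
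 \Gamma(g)=\langle G_L,g^{-1}G_Lg\rangle.
\]
We use the same notation when $g$ lies in $\Sym(G)$ or in a wreath product $Z\wr\Sym(G)$. For $\gamma\in\Gamma(g)$ we have $\Gamma(g\gamma)\le\Gamma(g)$. If $C$ and $gC$ are both cyclic, then $\Gamma(g)$ preserves $C$, so $g\gamma C=gC$. Note also that
\begin{equation}\label{ratio}
 T_{x-y}\,g^{-1}T_{\bar g(y)-\bar g(x)}\,g\,e_x=\frac{c(x)}{c(y)}\,e_x .
\end{equation}
Thus each ratio $c(x)/c(y)$ is an eigenvalue of an element of $\Gamma(g)$.

A finite group has a \emph{Sylow tower} if it is trivial, or if the Sylow subgroup for its largest prime divisor is normal and the quotient has a Sylow tower. Such groups are solvable, and their subgroups have Sylow towers. We use the theorems of Sylow and Maschke and Schur's lemma freely.

\begin{lemma}[{Hall; see~\cite[Theorem~6.4.1]{gorenstein}}]\label{std: hall}
In a finite solvable group, for any set $\pi$ of primes, every $\pi$-subgroup lies in a Hall $\pi$-subgroup, and all Hall $\pi$-subgroups are conjugate.
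\end{lemma}

\begin{lemma}[{Thompson; see~\cite[Theorem~5.3.4]{gorenstein}}]\label{std: thompson}
Let $A\times B$ be a group of automorphisms of a finite $p$-group $O$, where $A$ is a $p'$-group and $B$ is a $p$-group. If $A$ acts trivially on $C_O(B)$, then $A=1$.
\end{lemma}

\begin{lemma}[Muzychuk~\cite{muz1999}; see also~\cite{mp}]\label{std: solvable}
If $R$ and $R'$ are regular cyclic permutation groups on the same finite set, then $\langle R,\gamma^{-1}R'\gamma\rangle$ is solvable for some $\gamma\in\langle R,R'\rangle$.
\end{lemma}

Lemma~\ref{std: solvable} depends on the classification of finite simple groups.

Let $P\le\Z_n$ have order $p^u$, with $p$ prime. For $1\le r\le u$, define $\xi_r\colon P\to\F_p$ by $\xi_r(x)=x_{p^r}$. For $k=\sum_rk_rp^{u-r}$ with $0\le k_r<p$, let $\xi^k$ be the pointwise product $\prod_r\xi_r^{k_r}$. Over a field of characteristic $p$, let $U_k$ be the span of the functions $\xi^i$ with $i<k$. A permutation $\sigma$ of $P$ is \emph{triangular}, with \emph{multipliers} $t=(t_1,\dots,t_u)\in(\F_p^\times)^u$, if for each $r$ the function $\xi_r\circ\sigma-t_r\xi_r$ depends only on $\xi_{r+1},\dots,\xi_u$. We put $t^k=\prod_rt_r^{k_r}$.

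The triangular permutations form a group $\calN$, which permutes the cosets of every subgroup of $P$. The map $\sigma\mapsto t$ is a homomorphism. Its kernel $\calW$ is a $p$-group containing $P_L$; it is a Sylow subgroup of $\Sym(P)$ in the form given by Kaloujnine~\cite{kaloujnine}. We include a proof of the following standard facts.

\begin{lemma}\label{lem: triangular}
With this notation, the following hold.
\begin{enumerate}
\item The spaces $U_k$, $0\le k\le p^u$, are the only translation-invariant spaces of functions on $P$.
\item If $\sigma\in\Sym(P)$ and $\Gamma(\sigma)$ is a $p$-group, then $\sigma$ is triangular.
\item If $\sigma$ is triangular with multipliers $t$, then $\xi^k\circ\sigma\in t^k\xi^k+U_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group algebra of $P$ is a polynomial ring modulo $(X-1)^{p^u}$. Its only ideal of dimension $k$ is the kernel of the $k$-th power of the difference operator. Identify $P$ with $\Z_{p^u}$ through the generator $w_{p^u}$. This kernel is then spanned by the functions $x\mapsto\binom xi$ with $i<k$. By Lucas's theorem, $\binom xi=\prod_r\binom{\xi_r(x)}{i_r}$, which is a nonzero multiple of $\xi^i$ modulo $U_i$.

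(ii) The $p$-group $\Gamma(\sigma)$ fixes a complete flag in $\F_p^P$. By~(i), this flag is $(U_k)$. Hence $\sigma U_k$ is translation-invariant, and so $\sigma U_k=U_k$ for all $k$. For $k=p^{u-r}$ we have $\xi^k=\xi_r$, and $U_k$ is the space of all functions of $\xi_{r+1},\dots,\xi_u$. Thus $\sigma$ is triangular.

(iii) Expand $\prod_r(\xi_r\circ\sigma)^{k_r}$ in powers of $\xi_1$. The terms of degree less than $k_1$ lie in $U_k$. The remaining term is $t_1^{k_1}\xi_1^{k_1}\prod_{r>1}(\xi_r\circ\sigma)^{k_r}$, and induction on $u$ applies to the last product.
\end{proof}

Suppose that $\ell>0$ and $G=P\oplus H$, where $P$ is the Sylow $\ell$-subgroup. Identify a function $v$ on $P$ with $\sum_xv(x)e_x$, and $F[G]$ with $F[P]\otimes F[H]$. Decompose a cyclic code $C$ on $G$ into eigenspaces of $H_L$ and apply Lemma~\ref{lem: triangular}(i) to each. This gives
\begin{equation}\label{layers}
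 C=\bigoplus_{0\le k<|P|}\xi^k\otimes C_k,
\end{equation}
where $C_0\supseteq C_1\supseteq\cdots$ are cyclic codes on $H$. Such chains of simple-root codes go back to~\cite{cmss}.

\begin{lemma}\label{lem: field}
\begin{enumerate}
\item Linear codes over $K$ that become equivalent over $F$ are equivalent over $K$.
\item Equivalent cyclic codes on $G$ are equivalent by a monomial map whose nonzero entries are roots of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After permuting coordinates, we may assume that the equivalence is diagonal, with entries $d_i\in F^\times$, and that the codes have generator matrices $(I\mid A)$ and $(I\mid A')$ over $K$. The equivalence means that $A'_{ij}=d_i^{-1}A_{ij}d_j$. Hence $d_j/d_i\in K$ whenever $A_{ij}\ne0$. On each connected component of the graph formed by these pairs, divide all the $d_i$ by one of them. The resulting equivalence is defined over $K$.

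(ii) Let $C$ and $C'=gC$ be cyclic. The diagonal matrices that map $C$ into itself form a unital algebra, so they are the matrices constant on the parts of some partition of $G$. By translation invariance, the parts are the cosets of a subgroup $J$. Thus $C=D^G$ with $D=C\cap F[J]$. The partition for $C'$ is the image of this one under $\bar g$. Since $G$ is cyclic, it also consists of the cosets of $J$, and $C'=D'^{\,G}$ with $D'=C'\cap F[J]$.

After composing $g$ with a translation, we may assume that it restricts to a map $g_0$ of $F[J]$ with $g_0D=D'$. The diagonal elements of $\Gamma(g_0)$ preserve $D$, so they are scalars. They have determinant $\pm1$, so $\Gamma(g_0)$ is finite. By~\eqref{ratio}, we can rescale $g_0$ so that its nonzero entries are roots of unity. Now use the map $e_xv\mapsto e_xg_0(v)$, where $v\in F[J]$ and $x$ runs over a transversal of $J$.
\end{proof}

The next lemma is in the spirit of~\cite{muz1999}, and its last step is the orbit count of~\cite[Section~2]{wqyg}.

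\begin{lemma}\label{lem: block}
Let $p$ be the largest prime divisor of $|G|$, let $P$ be the Sylow $p$-subgroup of $G$, and let $\sigma\in\Sym(G)$. Then $\sigma\gamma$ permutes the cosets of $P$ for some $\gamma\in\Gamma(\sigma)$.
\end{lemma}

\begin{proof}
Replace $\sigma$ by an element of $\sigma\Gamma(\sigma)$ for which $\Gamma=\Gamma(\sigma)$ has least order. Then $\Gamma(\sigma\gamma)=\Gamma$ for all $\gamma\in\Gamma$, and $\Gamma$ is solvable by Lemma~\ref{std: solvable}. A block system of $\Gamma$ consists of the cosets of a subgroup $J$. These cosets form a block system exactly when $J_L$ and $\sigma^{-1}J_L\sigma$ have the same orbits.

Take a maximal chain of block systems, and let $J'<J$ be consecutive subgroups in it. The group induced on $J/J'$ is solvable and primitive, so it embeds in some $\AGL(k,r)\le\GL(k+1,r)$, where $r$ is prime and $r^k=|J/J'|$. It contains an element of order $r^k$, which forces $r^{k-1}<k+1$. Hence $|J/J'|$ is a prime or $4$.

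Suppose that $|J/J'|=4$. Replacing $\sigma$ by some $\sigma\gamma$, we may assume that the Sylow $2$-subgroups of $G_L$ and $\sigma^{-1}G_L\sigma$ generate a $2$-group. On the four cosets of $J'$ inside any coset of $J$, the groups $J_L$ and $\sigma^{-1}J_L\sigma$ then induce cyclic groups of order four in a common $2$-subgroup of $\Sym(4)$. These two groups coincide. Therefore the subgroup strictly between $J'$ and $J$ gives a block system, contrary to maximality.

Every step of the chain thus has prime degree at most $p$. Let $O$ be a Sylow $p$-subgroup of $\Gamma$ containing $P_L$, and consider the stabilizers in $O$ of the successive blocks through a point. The index at each step is a power of $p$ not exceeding the degree of that step. So every orbit of $O$ has length at most $|P|$. Choose $\gamma$ with $(\sigma\gamma)^{-1}P_L(\sigma\gamma)\le O$. This group and $P_L$ both have the same orbits as $O$, which proves the lemma.
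\end{proof}

\begin{lemma}\label{lem: tower}
Let $Z$ be a finite abelian group and let $g\in Z\wr\Sym(G)$. Then, for some $\gamma\in\Gamma(g)$, the group $\Gamma(g\gamma)$ is a $\pi(|G|)$-group with a Sylow tower.
\end{lemma}

\begin{proof}
We use induction on $|G|$, for all $Z$ at once. The case $G=0$ is trivial. Otherwise write $G=P\oplus H$, with $p$ and $P$ as in Lemma~\ref{lem: block}. By that lemma we may assume that $\bar g$ permutes the cosets of $P$. Every element of $\Gamma(g)$ then permutes them. By Sylow's theorem we may assume in addition that $\langle P_L,g^{-1}P_Lg\rangle$ is a $p$-group.

Now $g\in(Z\wr\Sym(P))\wr\Sym(H)$, and $\Gamma(\beta)$ is a $p$-group for each component $\beta\in Z\wr\Sym(P)$ of $g$. By Lemma~\ref{lem: triangular}(ii), $\bar\beta\in\calN$. Write $Z=Z_p\times Z_{p'}$, and let $\Gamma(\beta)$ act on $P\times Z_{p'}$. An element that preserves $\{x\}\times Z_{p'}$ acts there as a translation of $p$-power order, hence trivially. So all orbits have length $|P|$, and they are the sets $P\times\{z\}$. These are also the orbits of $\beta^{-1}P_L\beta$, so $\beta$ permutes them. In other words, the $Z_{p'}$-part of $\beta$ is constant on $P$. We have shown that $g$ lies in
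\[
 \mathcal G=\bigl(Z_{p'}\times(Z_p\wr\calN)\bigr)\wr\Sym(H).
\]

The group $\mathcal G$ contains $G_L$. It has the normal $p$-subgroup $O=(Z_p\wr\calW)^H$, which contains $P_L$, and
\[
 \mathcal G/O\cong(Z_{p'}\times\calN/\calW)\wr\Sym(H).
\]
Since $\calN/\calW$ is abelian, induction applies to the image of $g$. Lifting the resulting element gives $\gamma\in\Gamma(g)$ such that $\Gamma(g\gamma)/(\Gamma(g\gamma)\cap O)$ is a $\pi(|H|)$-group with a Sylow tower. This $\gamma$ has the required property.
\end{proof}

Let $G_{\le p}$ be the sum of the Sylow subgroups of $G$ for the primes not exceeding $p$. We call a monomial map $g$ of $F[G]$ \emph{aligned} if $ge_0=e_0$ and, for every prime $p$ dividing $|G|$,
\begin{itemize}
\item $\bar g(G_{\le p})=G_{\le p}$, and
\item $\langle(G_{\le p})_L,\,g^{-1}(G_{\le p})_L\,g\rangle$ is finite and has a normal Sylow $p$-subgroup.
\end{itemize}
By~\eqref{ratio}, the nonzero entries of an aligned map are roots of unity.

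\begin{lemma}\label{lem: aligned}
Equivalent cyclic codes on $G$ are equivalent by an aligned map.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem: field}(ii) and~\ref{lem: tower}, there is an equivalence $g$ such that $\Gamma_1=\Gamma(g)$ is a finite $\pi(|G|)$-group with a Sylow tower. Let $p_1>\dots>p_z$ be the prime divisors of $|G|$. Put $H_i=G_{\le p_i}$ and $H_{z+1}=0$.

Suppose that $\Gamma_i$ has been chosen and contains $(H_i)_L$ and $g^{-1}(H_i)_Lg$. By Lemma~\ref{std: hall}, it has a Hall $p_i'$-subgroup $\Gamma_{i+1}$ containing $(H_{i+1})_L$. After replacing $g$ by $g\gamma$ for a suitable $\gamma\in\Gamma_i$, this subgroup also contains $g^{-1}(H_{i+1})_Lg$. The replacement preserves the earlier containments. We obtain a chain $\Gamma_1\ge\dots\ge\Gamma_{z+1}$ in which $\Gamma_i$ has a normal Sylow $p_i$-subgroup for $i\le z$.

Put $\Omega_1=G$, and suppose that $\Omega_i$ is a $\Gamma_i$-orbit of length $|H_i|$. By Lemma~\ref{std: hall}, $\Gamma_{i+1}$ contains a Hall $p_i'$-subgroup of the stabilizer in $\Gamma_i$ of some point of $\Omega_i$. The $\Gamma_{i+1}$-orbit $\Omega_{i+1}$ of that point has length $|H_{i+1}|$. At the end, $\Omega_{z+1}=\{x\}$. Each $\Omega_i$ is the orbit of $x$ under both $(H_i)_L$ and $g^{-1}(H_i)_Lg$, so $\bar g(x+H_i)=\bar g(x)+H_i$. A scalar multiple of $T_{-\bar g(x)}\,g\,T_x$ is therefore an aligned equivalence.
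\end{proof}

\section{Proof of Theorem~\ref{thm: digital}}\label{sec: digital}

We begin with the formal properties of digital maps. We then treat prime power orders, split off one Sylow subgroup, and combine these two steps by induction.

Digital maps of $F[G]$ are defined by~\eqref{digital}, using only the prime powers that divide $|G|$. They are bijective. Indeed, the first sum in~\eqref{digital} acts on each Sylow $p$-subgroup with $p\ne\ell$ by a triangular permutation, and the second multiplies the remaining digits by units. A digital map restricts to a digital map of $F[J]$ for every $J\le G$. For $J'\le J\le G$, we call it \emph{compatible} with $(J',J)$ if $t_{q,r}=1$ whenever $q$ divides $|J'|$ and $\ell^r$ divides $|J|$ but not $|J'|$.

If $\ell\nmid|G|$ and $\chi\colon G\to F^\times$ is a character, we extend $\chi$ linearly to $F[G]$. The corresponding primitive idempotent is $\eps_\chi=|G|^{-1}\sum_x\chi(x)^{-1}e_x$, and $\eps_\chi v=\chi(v)\eps_\chi$.

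\begin{lemma}\label{lem: formal}
Let $f$ be a monomial map of $F[G]$.
\begin{enumerate}
\item Let $f$ be digital and compatible with $(J',J)$. If $C$ and $fC$ are cyclic codes on $J'$, then $f(C^J)=(fC)^J$.
\item Let $f$ be digital, let $\ell\nmid|G|$, and let $J'\le G$. Then $f(e_xv)=f(e_x)f(v)$ for all $v\in F[J']$ and all $x$ in a suitable transversal of $J'$ in $G$.
\item Let $\ell\nmid|G|$. Then $f\eps_\chi=\eps_\psi$ if and only if $\psi(fe_x)=\chi(x)$ for all $x\in G$. In that case $f(\eps_\chi v)=\eps_\psi f(v)$ for all $v$. If $f$ is digital, it is enough to check the condition for $x=w_q$, $q\in Q(|G|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $x\in J$ with $x_q=0$ for all $q\in Q(|J'|)$ form a transversal of $J'$ in $J$. For such an $x$ and $y\in J'$, the digits of $x+y$ are $x_q+y_q$. If $f$ is compatible with $(J',J)$, then~\eqref{digital} gives
\[
 f(e_xv)=f(e_x)f(\theta_xv)\qquad(v\in F[J']),
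\]
where $\theta_x$ is the permutation of $J'$ that multiplies the digit $y_{\ell^r}$ by the constant $\prod_qt_{q,r}^{x_q}$ modulo $\ell$. The map $\theta_x$ acts as a scalar on each summand of~\eqref{layers}, so it preserves every cyclic code on $J'$. This proves~(i). If $\ell\nmid|G|$, then compatibility is automatic and $\theta_x=1$, which proves~(ii).

The first claim in~(iii) follows by comparing the coefficients of $e_{\bar f(x)}$. The condition gives $\psi(fv)=\chi(v)$ for all $v$, and hence $f(\eps_\chi v)=\chi(v)\eps_\psi=\eps_\psi f(v)$. For digital $f$ we have $fe_x=\prod_q(fe_{w_q})^{x_q}$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem: periodic}
Let $|G|$ be a power of a prime $p\ne\ell$. Let $g$ be a monomial map of $F[G]$ such that $\Gamma(g)$ has finite order not divisible by $\ell$ and $\Gamma(\bar g)$ is a $p$-group. Let $U$ be a simple $\Gamma(g)$-submodule of $F[G]$ with $\dim U>1$. Then the set of characters of $G$ occurring in $U$ is stable under multiplication by the characters of order $p$.
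\end{lemma}

\begin{proof}
Put $\Gamma=\Gamma(g)$, $R=G_L$ and $R'=g^{-1}Rg$. Let $v_x$ be the image of $e_x$ under a $\Gamma$-equivariant projection onto $U$. The vectors $v_x=T_xv_0$ span $U$, so they are nonzero. The set $\mathcal L$ of lines $Fv_x$ has more than one element. The group $\Gamma$ permutes $\mathcal L$, and both $R$ and $R'$ are transitive on it. Let $N$ be the kernel of this action. Then $\Gamma/N$ is a nontrivial $p$-group.

Choose $z\in\Gamma\setminus N$ central modulo $N$. A transitive abelian permutation group is its own centralizer, so $z\in RN\cap R'N$. Suppose that $N$ acts on $U$ by scalars. Then $z$ commutes on $U$ with both $R$ and $R'$, and hence with $\Gamma$. By Schur's lemma, $z$ acts as a scalar, contrary to $z\notin N$.

The lines in $\mathcal L$ are fixed by $N$ and span $U$. So $U$ is the direct sum of at least two common eigenspaces of $N$, each spanned by lines of $\mathcal L$. A generator $T$ of $R$ permutes these eigenspaces in one cycle $U_0,TU_0,T^2U_0,\dots$, whose length is divisible by $p$. Let $\omega\in F$ satisfy $\omega^p=1$. The operator acting as $\omega^i$ on $T^iU_0$ conjugates $T|_U$ to $\omega T|_U$. Thus the set of eigenvalues of $T$ on $U$ is stable under multiplication by $\omega$.
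\end{proof}

\begin{lemma}\label{lem: primepower}
Let $|G|$ be a power of a prime $p\ne\ell$, and let $g$ be a monomial map of $F[G]$ such that $ge_0=e_0$ and $\Gamma(g)$ is a finite $p$-group. Then there is a unique digital map $g^\sharp$ that agrees with $g$ on all the vectors $e_{w_q}$. If $C$ and $gC$ are cyclic codes on a subgroup of $G$, then $g^\sharp C=gC$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: triangular}(ii), $\bar g$ is triangular. It fixes $0$, so it preserves every subgroup of $G$. Hence $ge_{w_q}=c_qe_{a_qw_q}$ with $p\nmid a_q$, and $c_q$ is a root of unity by~\eqref{ratio}. These parameters define $g^\sharp$. Both the hypotheses and this construction pass to restrictions to subgroups, so it suffices to consider codes on $G$ itself.

For $a\in F[G]$, let $M_a$ denote multiplication by $a$. These are exactly the operators commuting with $G_L$. We prove by induction on $|G|$ that
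\begin{equation}\label{conj}
 gM_ag^{-1}=M_{a'}\quad\Longrightarrow\quad g^\sharp M_a(g^\sharp)^{-1}=M_{a'}.
\end{equation}
This is trivial for $G=0$. Otherwise let $J=pG$. Write $a=a_0+a_1$, where $a_0\in F[J]$ and $a_1$ is supported outside $J$, and split $a'$ in the same way. Since $\bar g$ permutes the cosets of $J$, we have $gM_{a_i}g^{-1}=M_{a'_i}$ for $i=0,1$. By induction, $g^\sharp(a_0v)=a'_0g^\sharp(v)$ for all $v\in F[J]$. By Lemma~\ref{lem: formal}(ii), the same holds for all $v\in F[G]$.

The operator $M_{a_1}$ commutes with $\Gamma(g)$. Each simple $\Gamma(g)$-submodule $U$ is an ideal, so $M_{a_1}$ acts on it as a scalar. This scalar equals $\chi(a_1)$ for every character $\chi$ occurring in $U$. Let $\omega$ be a character of order $p$. Its kernel is $J$, so
\[
 \sum_{i=0}^{p-1}(\chi\omega^i)(a_1)=0 .
\]
By Lemma~\ref{lem: periodic}, the scalar is zero whenever $\dim U>1$. Hence $a_1$ is a linear combination of idempotents $\eps_\chi$ that span one-dimensional $\Gamma(g)$-submodules.

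For such a $\chi$, the vector $g\eps_\chi$ is an eigenvector of $G_L$ with $e_0$-coefficient $|G|^{-1}$. It therefore equals some $\eps_\psi$. By Lemma~\ref{lem: formal}(iii), $g^\sharp\eps_\chi=\eps_\psi$ as well, and both $g$ and $g^\sharp$ conjugate $M_{\eps_\chi}$ to $M_{\eps_\psi}$. So they have the same effect on $M_{a_1}$, and~\eqref{conj} is proved.

If $C$ and $gC$ are cyclic, take a $\Gamma(g)$-equivariant projection onto $C$. It has the form $M_a$, and $gM_ag^{-1}$ has the form $M_{a'}$. By~\eqref{conj}, both $gC$ and $g^\sharp C$ equal the image of $M_{a'}$.
\end{proof}

We now freeze the fiber maps. The next lemma takes the place of~\cite[Theorem~1.1]{wqyg}, and the subgroups $J_i$ correspond to the subgroups along which the Fourier coefficients propagate there.

\begin{lemma}\label{lem: freeze}
Let $G=P\oplus H$, where $P$ is the (possibly trivial) Sylow $p$-subgroup. Let $g$ be a monomial map of $F[G]$ such that $ge_0=e_0$, $\bar g(H)=H$, and $\Gamma(g)$ is finite with a normal Sylow $p$-subgroup. Let $\tau$ be the restriction of $g$ to $F[H]$.
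\begin{enumerate}
\item There are monomial maps $\beta_h$ of $F[P]$ such that $\beta_he_0=e_0$, $\Gamma(\beta_h)$ is a finite $p$-group, and
\[
 g(v\otimes e_h)=\beta_hv\otimes\tau e_h\qquad(v\in F[P],\ h\in H).
\]
\item Suppose that $p\ne\ell$ and that $C$ and $gC$ are cyclic codes on $G$. Then there are cyclic codes $W_i$ on $P$, subgroups $J_i\le H$, and cyclic codes $D_i$ on $J_i$ such that
\[
 C=\bigoplus_iW_i\otimes D_i^H,\qquad gC=\bigoplus_i\beta_0W_i\otimes(\tau D_i)^H .
\]
Here $\bar\tau$ permutes the cosets of each $J_i$, and the codes $\beta_0W_i$ and $\tau D_i$ are cyclic on $P$ and $J_i$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The normal Sylow $p$-subgroup $O$ of $\Gamma(g)$ contains $P_L$ and $g^{-1}P_Lg$. Its orbits on $G$ have a common length, which is a power of $p$ dividing $|G|$. So they are the cosets of $P$, and they are also the orbits of $g^{-1}P_Lg$. Thus $\bar g$ permutes these cosets. Together with $\bar g(H)=H$, this gives the formula, with $\beta_he_0=e_0$. The group $\Gamma(\beta_h)$ is induced on $F[P]\otimes e_h$ by a subgroup of $O$.

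(ii) Write $F[P]=F[P]\otimes e_0$ as a direct sum of simple $O$-modules $W_i$. They are cyclic codes, and each character of $P$ occurs in exactly one of them. Since $H_L$ normalizes $O$, each $W_i\otimes e_h=T_hW_i$ is a simple $O$-module. Modules with different indices $i$ are not isomorphic. Let $J_i$ be the subgroup of those $h\in H$ for which $T_hW_i\cong W_i$. The isotypic components of the $O$-module $F[G]$ are then the spaces $W_i\otimes e_hF[J_i]$.

We claim that $O$ acts on $W_i\otimes F[J_i]$ through the first factor only. Let $\rho$ be the representation of $O$ on $W_i$, and let $h\in J_i$. There is $E\in\GL(W_i)$ with
\[
 \rho(T_h^{-1}oT_h)=E\rho(o)E^{-1}\qquad(o\in O).
\]
Conjugation by $E$ is thus an automorphism of the $p$-group $\rho(O)$, and its order divides $|H|$. Since $T_h$ centralizes $P_L$, the map $E$ centralizes $\rho(P_L)$. The characters of $P$ in $W_i$ are distinct, so the centralizer of $\rho(P_L)$ in $\GL(W_i)$ is abelian. Hence $E$ also centralizes $C_{\rho(O)}(\rho(P_L))$. Apply Lemma~\ref{std: thompson}, with $A$ generated by conjugation by $E$ and with $B$ induced by $\rho(P_L)$. It shows that $E$ centralizes $\rho(O)$. So $v\mapsto v\otimes e_h$ is $O$-linear on $W_i$, as claimed.

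By the claim, $C\cap(W_i\otimes F[J_i])=W_i\otimes D_i$ for a subspace $D_i$, and $D_i$ is an ideal of $F[J_i]$. The code $C$ is the sum of its intersections with the isotypic components, and it is invariant under $H_L$. This gives the formula for $C$.

The same reasoning applies to $g^{-1}$, $gOg^{-1}$ and $gC$. The simple summands of $F[P]$ are now the codes $\beta_0W_i$. The map $g$ takes isotypic components for $O$ to isotypic components for $gOg^{-1}$. Therefore $\bar\tau$ maps each coset of $J_i$ onto a coset of a subgroup of order $|J_i|$. As $H$ is cyclic, that subgroup is $J_i$. In particular, $g$ maps $W_i\otimes F[J_i]$ onto the isotypic component $\beta_0W_i\otimes F[J_i]$.

On both of these components the group acts through the first factor only. Hence, for $h\in J_i$, the maps $\beta_h$ and $\beta_0$ from $W_i$ to $\beta_0W_i$ intertwine the same pair of simple modules. By Schur's lemma they differ by a scalar. Both are monomial and fix $e_0$, so both preserve the $e_0$-coefficient of every vector. This coefficient does not vanish on the whole of the nonzero cyclic code $W_i$, so the scalar is $1$. Thus $g=\beta_0\otimes\tau$ on $W_i\otimes F[J_i]$, and
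\[
 gC\cap(\beta_0W_i\otimes F[J_i])=\beta_0W_i\otimes\tau D_i .
\]
It follows that $\tau D_i$ is cyclic and that $gC$ has the stated form.
\end{proof}

Lemma~\ref{lem: freeze} controls $\tau$ on the subgroups $J_i$, but not on their other cosets. The induction must therefore deal with codes on all subgroups at once. A \emph{local code} of a monomial map $g$ is a cyclic code $C$ on a subgroup $J$ such that $\bar g(J)=J$ and $gC$ is cyclic on $J$.

\begin{lemma}\label{lem: induction}
For every aligned map $g$ of $F[G]$, there is a digital map $g^\sharp$ with the following properties.
\begin{enumerate}
\item $g^\sharp C=gC$ for every local code $C$ of $g$.
\item If $J'\le J\le G$, and $\bar g$ preserves $J$ and permutes the cosets of $J'$ in $J$, then $g^\sharp$ is compatible with $(J',J)$.
\item If $\ell\nmid|G|$, then $g^\sharp$ agrees with $g$ on all the vectors $e_{w_q}$.
\end{enumerate}
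\end{lemma}

\begin{proof}
We use induction on $|G|$, the case $G=0$ being trivial. Let $p$ be the largest prime divisor of $|G|$, write $G=P\oplus H$, and take $\beta_h$ and $\tau$ from Lemma~\ref{lem: freeze}(i). Having a normal Sylow subgroup for a given prime passes to subgroups and homomorphic images. In particular, $\tau$ is aligned, so $\tau^\sharp$ exists. If $\bar g$ preserves a subgroup $J$, then it also preserves $J\cap P$ and $J\cap H$.

\emph{Case 1: $p\ne\ell$.} Take $\beta_0^\sharp$ from Lemma~\ref{lem: primepower}, and put $g^\sharp=\beta_0^\sharp\otimes\tau^\sharp$. This map is digital, with $t_{q,r}=1$ for the powers $q$ of $p$, and it satisfies~(iii). In the situation of~(ii), $\bar\tau$ permutes the cosets of $J'\cap H$ in $J\cap H$. So~(ii) follows from the same property of $\tau^\sharp$.

Let $C$ be a local code on $J$, and put $H'=J\cap H$. The restriction of $g$ to $F[J]$ satisfies the hypotheses of Lemma~\ref{lem: freeze}. That lemma gives $C=\bigoplus_iW_i\otimes D_i^{H'}$, where $W_i$ is a local code of $\beta_0$ and $D_i$ is a local code of $\tau$ on $J_i$. Moreover, $\bar\tau$ permutes the cosets of $J_i$ in $H'$, so $\tau^\sharp$ is compatible with $(J_i,H')$. By Lemma~\ref{lem: formal}(i), Lemma~\ref{lem: primepower} and induction,
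\[
 g^\sharp C=\bigoplus_i\beta_0^\sharp W_i\otimes(\tau^\sharp D_i)^{H'}=\bigoplus_i\beta_0W_i\otimes(\tau D_i)^{H'}=gC .
\]

\emph{Case 2: $p=\ell$.} Every eigenvalue of an element of the $\ell$-group $\Gamma(\beta_h)$ is $1$. By~\eqref{ratio}, $\beta_h$ is a permutation. It is triangular by Lemma~\ref{lem: triangular}(ii); let $t(h)=(t_r(h))_r$ be its multipliers. It acts on functions by $v\mapsto v\circ\beta_h^{-1}$. By Lemma~\ref{lem: triangular}(iii), $g$ preserves each space $U_k\otimes F[H]$. On $(U_{k+1}/U_k)\otimes F[H]\cong F[H]$ it induces a scalar multiple of the monomial map
\[
 \tau_k\colon e_h\longmapsto\bigl(t(h)/t(0)\bigr)^{-k}\,\tau e_h .
\]
Each $\tau_k$ is aligned. Indeed, it fixes $e_0$, it has the same underlying permutation as $\tau$, and the groups in the definition are homomorphic images of the corresponding groups for $g$.

Let $g^\sharp$ be the digital map whose parameters $a_q,c_q$ are those of $\tau^\sharp$, and for which $t_{q,r}=t_r(w_q)/t_r(0)$. Since $\ell\nmid|H|$, property~(iii) determines $\tau^\sharp$ and each $\tau_k^\sharp$. Comparison with~\eqref{digital} gives
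\begin{equation}\label{graded}
 g^\sharp(\xi^k\otimes v)=\xi^k\otimes\tau_k^\sharp v\qquad(v\in F[H]).
\end{equation}

Let $C$ be a local code on $J=P'\oplus H'$, where $P'=J\cap P$ has order $\ell^u$ and $H'=J\cap H$. For $h\in H'$, the restriction of $\beta_h$ to $P'$ is triangular with multipliers $t_1(h),\dots,t_u(h)$. So the description of the induced maps and formula~\eqref{graded} remain valid on $F[J]$, if we extend each exponent vector $(k_1,\dots,k_u)$ by zeros and restrict $\tau_k$ to $F[H']$. Write $C=\bigoplus\xi^k\otimes C_k$ and $gC=\bigoplus\xi^k\otimes C'_k$ as in~\eqref{layers}. Passing to the successive quotients gives $\tau_kC_k=C'_k$. Thus $C_k$ is a local code of $\tau_k$, and $\tau_k^\sharp C_k=C'_k$ by induction. Now~\eqref{graded} proves~(i).

For~(ii), let $q\in Q(|J'\cap H|)$, and let $\ell^r$ divide $|J|$ but not $|J'|$. Put $x=w_{\ell^r}$. The points $x$ and $x+w_q$ lie in one coset of $J'$ in $J$, so $\beta_{w_q}(x)-\beta_0(x)\in J'\cap P$. The function $\xi_r$ is constant on the cosets of $J'\cap P$. Also $\xi_r(\beta_h(x))=t_r(h)$, because $\beta_h$ is triangular and fixes $0$. Hence $t_r(w_q)=t_r(0)$, that is, $t_{q,r}=1$. Property~(iii) is vacuous in this case.
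\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: digital}]
Let $C$ and $C'$ be equivalent cyclic codes on $\Z_n$. By Lemma~\ref{lem: aligned}, $C'=gC$ for an aligned map $g$. Then $C$ is a local code of $g$, and Lemma~\ref{lem: induction}(i) gives $g^\sharp C=C'$.
\end{proof}

\section{Proofs of Theorems~\ref{thm: criterion} and~\ref{thm: affine}}\label{sec: criterion}

We first determine which codes without repeated roots are matched by a given digital map. Theorem~\ref{thm: criterion} follows from this, and Theorem~\ref{thm: affine} is then deduced from Theorem~\ref{thm: criterion}.

Let $R_d(j)=\sum_{v\mid\gcd(d,j)}\mu(d/v)v$ be the Ramanujan sum, which is the sum of the $j$-th powers of the complex primitive $d$-th roots of unity. Then $N_d(S,j)=\sum_{i\in S}R_d(j-i)$. The value $R_d(j)$ depends only on $\gcd(d,j)$. It vanishes unless $d/\rad(d)$ divides $j$, where $\rad(d)$ is the product of the primes dividing $d$. For each prime $p\mid d$, summing a geometric series gives
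\begin{equation}\label{vanish}
 \sum_{i=0}^{p-1}R_d(j+id/p)=0 .
\end{equation}
The function $j\mapsto N_d(S,j)/m$ is the part of the complex Fourier expansion of the indicator $1_S$ that involves the characters of order $d$. Fourier inversion and Parseval's identity therefore give
\begin{equation}\label{parseval}
 \sum_{d\mid m}N_d(S,j)=m\,1_S(j),\qquad\sum_{d\mid m}\frac1d\sum_{j\in\Z_d}N_d(S,j)^2=m|S| .
\end{equation}

For $d\mid m$, let $H_d$ now denote the subgroup of $\Z_n$ of order $d$, and put $H=H_m$. The characters of $H_d$ are the maps $y\mapsto\zeta^{jy}$ with $j\in\Z_d$. Let $\eps_{d,j}\in F[H_d]$ be the corresponding idempotents. For $S\subseteq\Z_m$, let $C(S)$ be the cyclic code on $H$ spanned by the $\eps_{m,j}$ with $j\in S$. For $q\in Q(m)$, put $\zeta_q=\zeta^{n/q}$, a primitive $q$-th root of unity.

\begin{lemma}\label{lem: criterion}
Let $f$ be the digital map of $F[H]$ with parameters $a_q,c_q$. For $d\mid m$ and $j,j'\in\Z_d$, write $j\to_dj'$ if $c_q=\zeta_q^{\,j-a_qj'}$ for all $q\in Q(d)$. Then $fC(S)=C(S')$ if and only if $|S|=|S'|$ and, whenever $N_d(S,j)\ne0$, there is $j'$ with $j\to_dj'$ and $N_d(S',j')=N_d(S,j)$. In that case $\to_d$ gives a bijection between the supports of $N_d(S,\cdot)$ and $N_d(S',\cdot)$ in $\Z_d$.
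\end{lemma}

\begin{proof}
By Lemma~\ref{lem: formal}(iii), $j\to_dj'$ means that $f\eps_{d,j}=\eps_{d,j'}$. In particular, $\to_d$ is an injective partial map of $\Z_d$.

Suppose that the condition holds. By the second identity in~\eqref{parseval} and the equality $|S|=|S'|$, the injections between the supports are all surjective. By the first identity, the idempotent generator of $C(S)$ is
\[
 \frac1m\sum_{d\mid m}\sum_{j\in\Z_d}N_d(S,j)\,\eps_{d,j},
\]
as one sees by applying the characters of $H$. If $j\to_dj'$, then $f(\eps_{d,j}v)=\eps_{d,j'}f(v)$ for $v\in F[H_d]$ by Lemma~\ref{lem: formal}(iii), and hence for all $v\in F[H]$ by Lemma~\ref{lem: formal}(ii). So $f$ conjugates multiplication by the idempotent of $C(S)$ to multiplication by that of $C(S')$. Therefore $fC(S)=C(S')$.

Conversely, suppose that $fC(S)=C(S')$. Then $|S|=|S'|$. Fix $d\mid m$, and put $\Lambda=\langle(H_d)_L,f^{-1}(H_d)_Lf\rangle$. This group preserves $C(S)$. By Lemma~\ref{lem: formal}(ii), the $\Lambda$-module $F[H]$ is a direct sum of copies of $F[H_d]$.

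The restriction of $f$ to $F[H_d]$ is the tensor product of its restrictions $f_p$ to the group algebras of the Sylow subgroups of $H_d$. Each $\bar f_p$ is triangular, and the nonzero entries of $f_p$ are roots of unity. So $f_p$ and $f_p^{-1}$ satisfy the hypotheses of Lemma~\ref{lem: periodic}. It follows that $C(S)$ is isomorphic to a direct sum of $\Lambda$-modules $U=\bigotimes_pU_p\subseteq F[H_d]$, where each $U_p$ is a simple $\Gamma(f_p)$-module. As an $H_d$-module, $C(S')$ is isomorphic to the direct sum of the corresponding modules $fU$.

The number $N_d(S,j)$ is the sum of $R_d(j-i)$ over the characters $i\in\Z_d$ of $H_d$ in $C(S)$, counted with multiplicity. If $\dim U_p>1$ for some $p$, then by Lemma~\ref{lem: periodic} the character sets of $U$ and $fU$ are stable under adding $d/p$. By~\eqref{vanish}, such summands contribute nothing. Every other summand is a line $F\eps_{d,i}$. Its image under $f$ is an ideal, and comparing $e_0$-coefficients gives $f\eps_{d,i}=\eps_{d,i'}$ for some $i'$. Thus there are integers $\nu_i\ge0$ such that, for all $j,j'\in\Z_d$,
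\begin{equation}\label{lines}
 N_d(S,j)=\sum_{i\to_di'}\nu_iR_d(j-i),\qquad N_d(S',j')=\sum_{i\to_di'}\nu_iR_d(j'-i').
\end{equation}

Let $N_d(S,j)\ne0$. Then $j\equiv i\pmod{d/\rad(d)}$ for some pair $i\to_di'$. Call $q\in Q(d)$ maximal if $\gcd(q,d/q)=1$. Define $j'\in\Z_d$ by requiring that
\begin{equation}\label{difference}
 a_q(j'-i')\equiv j-i\pmod q
\end{equation}
for all maximal $q$. Then $j'\equiv i'\pmod{d/\rad(d)}$. Every other $q\in Q(d)$ divides $d/\rad(d)$, so both sides of~\eqref{difference} vanish for it. Hence~\eqref{difference} holds for all $q\in Q(d)$, and $j\to_dj'$. This in turn implies~\eqref{difference} for every pair $i\to_di'$. So $\gcd(d,j'-i')=\gcd(d,j-i)$ for all these pairs, and~\eqref{lines} gives $N_d(S',j')=N_d(S,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
By Lemma~\ref{lem: field}(i), we may extend the scalars to $F$. After the substitutions $X\mapsto\alpha X$, we may assume that both codes are cyclic, with the same root sets as before. The eigenspace of $H_L$ in $C$ for the character $y\mapsto\zeta^{jy}$ has dimension equal to the multiplicity of $\zeta^j$ in the check polynomial. Hence~\eqref{layers} takes the form
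\[
 C=\bigoplus_k\xi^k\otimes C(S_k),\qquad C'=\bigoplus_k\xi^k\otimes C(S'_k),
\]
with a single summand if $s=0$. The digital map~\eqref{digital} preserves each space $\xi^k\otimes F[H]$. It acts there as the digital map of $F[H]$ with parameters $a_q$ and $c_q\prod_rt_{q,r}^{-k_r}$. By Theorem~\ref{thm: digital} and Lemma~\ref{lem: criterion}, the codes are equivalent if and only if, for some parameters $a_q,c_q,t_{q,r}$, the condition of the theorem holds with~\eqref{congruence} replaced by
\begin{equation}\label{multiplicative}
 c_q\prod_{r=1}^st_{q,r}^{-k_r}=\zeta_q^{\,j-a_qj'}\qquad\text{for all }q\in Q(d).
\end{equation}

If an instance of~\eqref{multiplicative} is required for a given $q$, then $c_q^{Lq}=1$. If none is required, we may take $c_q=1$. Choose a primitive $Lq$-th root of unity $\eta_q\in F$ with $\eta_q^L=\zeta_q$. For $s>0$, the element $\eta_q^q$ generates $\F_\ell^\times$. The remaining choices of parameters are therefore exactly $c_q=\eta_q^{-b_q}$ and $t_{q,r}=\eta_q^{qb_{q,r}}$, with integers $b_q$ and $b_{q,r}$. Under this substitution, \eqref{multiplicative} becomes~\eqref{congruence}.
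\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: affine}]
Here $m=n$. Write $S=S_0$ and $S'=S'_0$. Congruence~\eqref{congruence} says that $j'\equiv\phi_q(j)\pmod q$, where $\phi_q(j)=a_q^{-1}(j+b_q)$ is an arbitrary affine permutation of $\Z_q$. If an affine permutation $\phi$ of $\Z_n$ maps $S$ to $S'$, then its reductions $\phi_q$ satisfy the criterion, and the codes are equivalent.

Conversely, suppose that maps $\phi_q$ satisfy the criterion. If they are the reductions of one affine map $\phi$, then the last assertion of Lemma~\ref{lem: criterion} gives $N_d(S',\phi(j))=N_d(S,j)$ for all $d$ and $j$. By~\eqref{parseval}, $S'=\phi(S)$.

For square-free $n$, such a $\phi$ exists by the Chinese remainder theorem. Let $n$ be four times an odd square-free number. If $N_d(S,j)\ne0$ for some $j$ and some $d$ divisible by $4$, then $\phi_4$ and $\phi_2$ agree modulo $2$ at $j$, and hence everywhere. Otherwise $\phi_4$ is never used, and we replace it by a lift of $\phi_2$. In both cases $\phi$ exists.

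Let $n=9$. Call a residue class modulo $3$ split if it contains one or two elements of $S$. The support of $N_9(S,\cdot)$ is the union of the split classes. If at least two classes are split, then $\phi_9$ and $\phi_3$ agree modulo $3$ at two residues, hence everywhere, and we take $\phi=\phi_9$. Suppose that at most one class is split. The conditions for $d=1$ and $d=3$ show that $S$ has as many elements in each class as $S'$ has in its image under $\phi_3$. Any affine lift of $\phi_3$, followed by a suitable translation by a multiple of $3$, then maps $S$ to $S'$.

It remains to give examples for the other lengths. For $n=8$, take $S=\{0,1,3,4\}$ and $S'=\{2,5,6,7\}$ (cf.~\cite{dl}). The function $N_2(S,\cdot)$ is zero, $N_4(S,\cdot)$ is supported on the even residues, and $N_8(S,\cdot)$ is supported on the odd residues. The criterion holds with $\phi_2(j)=j$, $\phi_4(j)=2-j$ and $\phi_8(j)=j+4$. An affine map $j\mapsto aj+b$ from $S$ to $S'$ would take $\{0,4\}$ to $\{2,6\}$, so $b\equiv2\pmod4$. It would also take $\{1,3\}$ to $\{5,7\}$, and comparing sums gives $b\equiv0\pmod4$, a contradiction. For $8\mid n$, take the preimages of these sets in $\Z_n$. The corresponding codes are direct sums of $n/8$ copies of the previous ones, so they are equivalent. An affine map between the preimages would reduce to one modulo $8$.

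Now let $p^2\mid n$ for an odd prime $p$, with $n\ne9$. We follow the pattern of the classical counterexamples to \'Ad\'am's conjecture~\cite{et}. Let $B=1+p\Z_n$, let $A$ be a nonempty proper subset of $p\Z_n$, and let $u\in\Z_n^\times$. Put $S=B\cup A$ and $S'=B\cup uA$. Take $\phi_p(j)=j$, and $\phi_q(j)=uj$ for all $q\ne p$.

The function $N_d(B,\cdot)$ vanishes unless $d\mid p$, and for such $d$ we have $j'=j$. If $p^2\nmid d$, the congruences determine $j'$, and $\gcd(d,j'-ui)=\gcd(d,j-i)$ for all $i\in A$. If $p^2\mid d$, then $N_d(A,j)\ne0$ forces $p\mid j$, and $j'=uj$ satisfies all the congruences. So the criterion holds, and the codes are equivalent.

An affine map $j\mapsto aj+b$ from $S$ to $S'$ must fix the classes $0$ and $1$ modulo $p$. Thus $a\equiv1$ and $b\equiv0\pmod p$, and $aA+b=uA$. Divide by $p$ and reduce modulo $p$. The multisets in $\Z_p$ obtained from $A$ and $uA$ must then be translates of each other. For $p\ge5$, this fails when $A=\{0,p\}$ and $u\equiv2\pmod p$. For $p=3$, it fails when $A=\{0,3,9\}$ and $u=-1$.
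\end{proof}

\begin{remark}
With repeated roots, the root sets can be shifted by different amounts. Let $\Phi_{10}$ be the tenth cyclotomic polynomial. The ternary cyclic codes of length $30$ with check polynomials $(X-1)^2(X+1)\Phi_{10}$ and $(X-1)(X+1)^2\Phi_{10}$ have $S_0=S'_0=\{0,1,3,5,7,9\}$, $S_1=\{0\}$ and $S'_1=\{5\}$. They are equivalent by the permutation $(x,y)\mapsto((-1)^yx,y)$ of $\Z_3\times\Z_{10}$. No affine map of $\Z_{10}$ preserves $S_0$ and sends $0$ to $5$.
\end{remark}

\begin{remark}
Over $\mathbb C$, the orthogonal projection onto $C(S)$ is a multiple of the Gram matrix of the harmonic frame of $\Z_n$ with frequency set $S$, and digital maps are unitary. So Theorem~\ref{thm: criterion} also classifies the cyclic harmonic frames up to reordering and projective unitary equivalence, the relation studied by Chien and Waldron~\cite{cw}.
\end{remark}

\section{Conclusion}\label{sec: conclusion}

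Equivalent cyclic codes over an algebraically closed field are always related by a digital map. For constacyclic codes over an arbitrary field, this gives a necessary and sufficient condition for equivalence in terms of the roots of the check polynomials and their multiplicities, which solves Problem~\ref{prob}. Without repeated roots, the condition uses one affine map for each prime power dividing the length, and Theorem~\ref{thm: affine} lists the lengths for which a single affine map is always enough. With repeated roots, the translation parts of these maps may also depend linearly on the base-$\ell$ digits of the multiplicity level.

\end{document}
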